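\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem*{peaklemma}{Peak Lemma}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title{A short proof of the minimum weight theorem\\ for codes of generalised polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petit and Van de Voorde showed that, under a condition on the field, the code spanned by the lines of a finite thick generalised $2m$-gon of order $(s,t)$ with $s\le t$ has minimum weight $s+1$, and that its words of minimum weight are supported on distance traces. We give a short self-contained proof. It rests on one pigeonhole observation about the local maxima of the distance to a small set of points. The method also gives the minimum weight over every field. Under a weaker condition on the field than theirs, it shows that the words of minimum weight are multiples of lines, except possibly for hexagons of order $(s,s)$ in characteristic dividing $s$.
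\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a finite thick generalised $n$-gon of order $(s,t)$, where
\[
n=2m\ge4\qquad\text{and}\qquad 2\le s\le t .
\]
We work in its incidence graph, whose vertices are the points and the lines. This bipartite graph has diameter $n$ and girth $2n$, and any two vertices lie on a common cycle of length $2n$ (see \cite{VM}). Lines have degree $s+1$ and points have degree $t+1$. We write $\delta$ for the distance, and call vertices at distance $n$ \emph{opposite}. For $1\le d\le m$, a \emph{distance $d$-trace} is a nonempty set of the form
\[
T_{d,x,y}=\{\text{points }z:\ \delta(x,z)=d,\ \delta(y,z)=n-d\},\qquad x,y\text{ opposite}.
\]
The \emph{code} of $\Gamma$ over a field $\F$ is the $\F$-span of the indicator functions $\one_L$ of the lines, viewed as sets of points. The \emph{weight} of a word is the size of its support. Define integers
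\[
a_0=0,\qquad a_k=\sum_{j=0}^{k-1}(-s)^j\quad(k\ge1),\qquad\text{so that}\qquad a_k+s\,a_{k-1}=1 .
\]
The following is the main theorem of \cite{PV}.

\begin{theorem}[Petit and Van de Voorde]\label{main}
Suppose that $a_2,\dots,a_m$ are nonzero in $\F$. Then the code has minimum weight $s+1$, and the support of every word of weight $s+1$ is a distance $d$-trace with $1\le d\le m-1$. If $s<t$, then $d$ is odd. In particular, if $m=2$ and $s<t$, every word of weight $s+1$ is a scalar multiple of some $\one_L$.
\end{theorem}

\paragraph{Previous work.}
Bagchi and Sastry \cite{BS} proved that for \emph{regular} polygons, over any field, the minimum weight is $s+1$ and is attained only by multiples of lines. Lavrauw and Van de Voorde \cite{LV} found the minimum weight for embedded quadrangles and translation quadrangles in their natural characteristic.

The only proof of Theorem~\ref{main} that we know is the one in \cite{PV}. It uses fourteen lemmas, with separate arguments for words of weight less than $s+1$, for words of weight $s+1$, and for sets of points with no common opposite point. As written, it yields $d\le m$ and does not exclude $d=m$.

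For hexagons, Busch and Van Maldeghem \cite[Section 5]{BVM} describe the sets of $s+1$ points with no common opposite point, without assuming $s\le t$. In particular, such a set can consist of pairwise opposite points only if $s\ge t$. Together with \cite{PV}, this gives $d=1$ for hexagons with $s<t$.

\paragraph{What is new.}
Our main contribution is the proof. Section~\ref{core} obtains everything in Theorem~\ref{main} that is proved in \cite{PV} from one identity and one lemma, in three short steps. Section~\ref{sharp} excludes $d=m$, and so gives the theorem exactly as stated. Neither section uses anything about $\Gamma$ beyond the properties listed above.

We keep three ideas from \cite{PV}: the test functions $f_v$, moving away from a small set by pigeonhole, and the choice of $x$ and $y$ in Step~3. The simplification comes from following a single quantity, the distance to the nearest point of a set. The description of its local maxima replaces all the ball-intersection lemmas, the inductions on the radius and the double count of \cite{PV}, and it handles all weights up to $s+1$ at once.

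The method gives more. Section~\ref{fields}, which is not needed for Theorem~\ref{main}, proves the following.

\begin{theorem}\label{more}
Let $\F$ be any field, of characteristic $p\ge0$.
\begin{enumerate}
\item[(a)] The code has minimum weight $s+1$.
\item[(b)] Suppose that $p$ is not a prime with $p\le m$ and $p\mid s+1$. Then all conclusions of Theorem~\ref{main} hold. Moreover, a word of weight $s+1$ is a scalar multiple of some $\one_L$, unless possibly $m=3$, $s=t$, $s=0$ in $\F$, and its support is a distance $2$-trace.
\end{enumerate}
\end{theorem}

The hypothesis in (b) follows from that of Theorem~\ref{main}, because $p\mid s+1$ gives $a_p=0$ in $\F$. We do not decide whether the exception in (b) occurs.

\section{Minimum weight and distance traces}\label{core}

If $0<\delta(x,z)<n$, then by the girth there is a unique shortest path from $x$ to $z$. So exactly one neighbour of $x$ is closer to $z$ than $x$ is. It is called the \emph{projection} of $z$ on $x$. All other neighbours of $x$ are at distance $\delta(x,z)+1$ from $z$.

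\subsection*{The identity}
Let $c=\sum_L\alpha_L\one_L$ be a word with support $C$, and put $\lambda=\sum_L\alpha_L$. If a function $f$ on the points has the same sum $\mu$ on every line, then
\begin{equation}\label{test}
\sum_{z\in C}c(z)f(z)=\sum_L\alpha_L\sum_{z\in L}f(z)=\lambda\mu .
\end{equation}
For points $v,z$ put $f_v(z)=a_{m-\delta(v,z)/2}$. This is $0$ when $z$ is opposite $v$. On any line, $f_v$ takes a value $a_k$ at the projection of $v$ and the value $a_{k-1}$ at the other $s$ points. Its sum on the line is therefore $1$, and \eqref{test} gives
\begin{equation}\label{id}
\sum_{z\in C}c(z)f_v(z)=\lambda\qquad\text{for every point }v .
\end{equation}

\subsection*{The lemma}
Let $S$ be a nonempty set of points. The \emph{height} of a vertex $x$ above $S$ is
$h(x)=\min_{z\in S}\delta(x,z)$, and the points of $S$ attaining this minimum are the \emph{nearest points} of $x$. By parity, the heights of adjacent vertices differ by exactly $1$. A \emph{peak} is a vertex of height less than $n$ with no higher neighbour. To \emph{climb} is to move to a higher neighbour for as long as possible. A climb ends either at a peak or at a point opposite all points of $S$.

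\begin{peaklemma}
Suppose that $|S|\le s+1$ and that $x$ is a peak. Then $|S|=\deg x=s+1$, all points of $S$ are at the same distance from $x$, and each neighbour of $x$ has only one nearest point.
\end{peaklemma}

\begin{proof}
Each neighbour $y$ of $x$ has height $h(x)-1$. So each nearest point of $y$ is at distance $h(x)<n$ from $x$, and its projection on $x$ is $y$. Hence the sets of nearest points of the neighbours of $x$ are pairwise disjoint and nonempty. There are $\deg x\ge s+1\ge|S|$ of them, so they are singletons and they cover $S$.
\end{proof}

\subsection*{The proof}
From now on $c$ is a nonzero word whose support $C$ has at most $s+1$ points.

\step{1}{We have $\lambda\ne0$.}
Fix $z\in C$. There is a point $v$ with $\delta(v,z)\le n-2$ that is opposite all points of $S=C\setminus\{z\}$. Indeed, if $S$ is empty, take $v=z$. Otherwise climb above $S$, starting from $z$. The initial height is at least $2$, and there is no peak because $|S|\le s$. So we reach height $n$ in at most $n-2$ steps.

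Now \eqref{id} reads $\lambda=c(z)a_k$ with $1\le k\le m$. This is nonzero by the hypothesis on $\F$, which will not be used again.

\medskip
Unless stated otherwise, heights, nearest points and peaks now refer to $C$.

\step{2}{We have $|C|=s+1$, and every vertex with at least two nearest points is a peak.}
By \eqref{id} and Step~1, no point is opposite all points of $C$. So every climb ends at a peak, and the lemma gives $|C|=s+1$. During a climb, a nearest point remains a nearest point. A climb from a vertex with two nearest points therefore never visits a neighbour of a peak, by the lemma. So it has length zero.

\medskip
Since $\one_L$ has weight $s+1$, the minimum weight is $s+1$.

\step{3}{Let $2d$ be the least distance between two points of $C$, so that $1\le d\le m$. Then $C$ is a distance $d$-trace, and $d$ is odd if $s<t$.}
Take $z,z'\in C$ at distance $2d$, and a cycle of length $2n$ through them. By the girth, distances along this cycle are distances in $\Gamma$. Let $x$ and $y$ be the midpoints of its two arcs between $z$ and $z'$, of lengths $2d$ and $2n-2d$ respectively. Then $x$ and $y$ are opposite.

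The minimality of $d$ gives $h(x)=d$. So $x$ is a peak by Step~2. Thus $\deg x=s+1$ and all points of $C$ are at distance $d$ from $x$. The triangle inequality now gives $h(y)=n-d$, so $y$ is a peak as well, and $C\subseteq T_{d,x,y}$. Each point of $T_{d,x,y}$ lies on a shortest path from $x$ to $y$, and such a path is determined by its first edge. Hence $|T_{d,x,y}|\le s+1$, and $C=T_{d,x,y}$. If $s<t$, then $\deg x=s+1$ forces $x$ to be a line, so $d$ is odd.

\medskip
If $d=1$, then $C$ is the line $x$. The word $c-c(z)\one_x$ then has weight at most $s$, so $c=c(z)\one_x$. This applies in particular when $m=2$ and $s<t$. We have proved Theorem~\ref{main} with $d\le m$ in place of $d\le m-1$.

\section{Excluding $d=m$}\label{sharp}

We keep the notation. The next step says that $C$ is a \emph{geometric line} in the sense of Kasikova and Van Maldeghem \cite{KVM}.

\step{4}{Every point $v$ is non-opposite to exactly one point of $C$ or to all of them.}
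By Step~2 there is at least one such point. Suppose there are two, and choose one of them, $w$, that is not the sole nearest point of $v$. On a shortest path from $v$ to $w$, let $x$ be the first vertex that has $w$ as a nearest point.

Then $x$ has a second nearest point. If $x=v$, this holds by the choice of $w$. Otherwise, for the preceding vertex $x'$, some $z\in C$ satisfies $\delta(x',z)\le\delta(x',w)-2$, and so $\delta(x,z)\le\delta(x,w)$. Thus $x$ is a peak. Every point of $C$ is therefore within distance $\delta(v,x)+\delta(x,w)=\delta(v,w)<n$ of $v$.

\step{5}{If $d\ge2$, then $s=t$, and $s=0$ in $\F$.}
Fix $z\in C$ and put $S=C\setminus\{z\}$. The climb in Step~1 now starts at height at least $4$. So there is a point $u$ opposite all points of $S$ with $\delta(u,z)\le n-4$. Among these points, choose $u$ with $\delta(u,z)$ largest. Let $L$ be a line through $u$ with $\delta(L,z)=\delta(u,z)+1$. The other points of $L$ are at distance $\delta(u,z)+2<n$ from $z$.

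Let $v\ne u$ be the projection on $L$ of some point of $S$. It is opposite neither that point nor $z$. By Step~4 it is opposite no point of $S$. So it is the projection on $L$ of every point of $S$, and is at distance $n-2$ from each. Hence a third point $u'$ of $L$ is opposite all points of $S$. The choice of $u$ forces $\delta(u,z)=n-4$ and $\delta(u',z)=\delta(v,z)=n-2$.

The point $v$ is now at distance $n-2$ from all points of $C$. So it is a peak, and $t+1=s+1$. Finally, \eqref{id} at $u$ and at $u'$ gives $(1-s)c(z)=\lambda=c(z)$, so $s=0$ in $\F$.

\step{6}{We have $d\ne m$.}
Suppose that $d=m$. Then the points of $C$ are pairwise opposite, and $s=0$ in $\F$ by Step~5. Since $a_k\equiv1\pmod s$ for $k\ge1$, Step~4 shows that
\[
g=\frac1s\Bigl(1-\sum_{z\in C}f_z\Bigr),
\]
computed over the rationals, is an integer-valued function on the points. Its sum on every line is $\bigl((s+1)-(s+1)\bigr)/s=0$. On $C$ it takes the value $(1-a_m)/s=a_{m-1}$, which equals $1$ in $\F$. Applying \eqref{test} to $g$ and to the constant function $1$, we get in $\F$
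\[
0=\sum_{z\in C}c(z)g(z)=\sum_{z\in C}c(z)=(s+1)\lambda=\lambda .
\]
This contradicts Step~1, and completes the proof of Theorem~\ref{main}.\qed

\section{Other fields: proof of Theorem~\ref{more}}\label{fields}

Let $\F$ be arbitrary, and again let $c$ be a nonzero word with $|C|\le s+1$.

\paragraph{The case $\lambda\ne0$.}
Steps 2--6 apply unchanged. So $|C|=s+1$, and $c$ satisfies all conclusions of Theorem~\ref{main}. If $c$ is not a multiple of some $\one_L$, then $2\le d\le m-1$, $s=t$, and $s=0$ in $\F$. By the theorem of Feit and Higman \cite{FH}, we have $m\in\{2,3,4\}$, and $2st$ is a square if $m=4$. As $s=t$, only $m=3$, $d=2$ remains.

\paragraph{The case $\lambda=0$.}
It suffices to show that $|C|=s+1$ and that $p$ is a prime with $p\le m$ and $p\mid s+1$.

Fix $z\in C$. Starting from $x_0=z$, and for as long as possible, let $x_{i+1}$ be a neighbour of $x_i$ that is not the projection on $x_i$ of any point of $C$. Along this walk, the distance to each point of $C$ increases until it reaches $n$, and then alternates between $n-1$ and $n$. If the walk reached $x_{n-2}$, that point would be at distance $n-2$ from $z$ and opposite the rest of $C$. Then \eqref{id} would give $c(z)=0$, which is false.

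So the walk stops at some $x_i$ with $i\le n-3$, and every neighbour of $x_i$ is a projection. Hence $|C|=s+1$, and the points of $C$ all have projections on $x_i$, which are distinct. In particular $i\ge1$. The vertex $u=x_{i-1}$ is the projection of $z$, so it is not the projection of any other $w\in C$. The last step therefore did not increase the distance to $w$, which means that $u$ is opposite $w$. Thus $u$ is a point, and $\delta(u,z)=n-2k$ with $2\le k\le m$.

For $w\in C\setminus\{z\}$, the projection of $w$ on the line $x_i$ is at distance $n-2$ from $w$, at distance $n-2k+2$ from $z$, and opposite the rest of $C$. Applying \eqref{id} at $u$ and at this projection gives
\[
a_k\,c(z)=0,\qquad a_{k-1}\,c(z)+c(w)=0 .
\]
So $c$ is constant on $C\setminus\{z\}$. Since $z$ was arbitrary and $|C|\ge3$, it is constant on $C$. Hence $a_k=0$ and $a_{k-1}=-1$ in $\F$, and $a_k+sa_{k-1}=1$ gives $s=-1$ in $\F$. Then $k=a_k=0$ in $\F$. So $p$ is a prime dividing both $s+1$ and $k$, and $p\le k\le m$.\qed

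\begin{thebibliography}{9}

\bibitem{BS}
B.~Bagchi and N.~S.~N. Sastry, Codes associated with generalized polygons,
\emph{Geom. Dedicata} 27 (1988), 1--8.

\bibitem{BVM}
S.~Busch and H.~Van Maldeghem, Lines and opposition in Lie incidence geometries of exceptional type,
arXiv:2602.01110 (2026).

\bibitem{FH}
W.~Feit and G.~Higman, The nonexistence of certain generalized polygons,
\emph{J. Algebra} 1 (1964), 114--131.

\bibitem{KVM}
A.~Kasikova and H.~Van Maldeghem, Vertex opposition in spherical buildings,
\emph{Des. Codes Cryptogr.} 68 (2013), 285--318.

\bibitem{LV}
M.~Lavrauw and G.~Van de Voorde, Locally repairable codes with high availability based on generalised quadrangles,
arXiv:1912.06372 (2019).

\bibitem{PV}
S.~Petit and G.~Van de Voorde, On certain blocking sets and the minimum weight of the code of generalised polygons,
arXiv:2511.07697 (2025).

\bibitem{VM}
H.~Van Maldeghem, \emph{Generalized Polygons}, Monographs in Mathematics 93, Birkh\"auser, 1998.

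\end{thebibliography}
\end{document}
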